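\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{epigraph}
\usepackage[hidelinks]{hyperref}

\newtheorem*{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}

\title{Autonomous Branches and the Threshold of GRW}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\epigraph{\textit{It is not enough to say that high mod-square as opposed to low mod-square makes the difference. The theory must say why high mod-square values have this property.}}{K. J. McQueen \cite{McQ15}, \S5}

\begin{abstract}
\noindent In the mass density version of GRW, a collapse leaves behind low-amplitude branches that resemble the high-amplitude one. Mariani takes all of this mass to be real, with properties instantiated to degrees, and argues that determinate outcomes appear above some threshold degree. His argument assumes that outcomes are unique, and it does not locate the threshold. I derive a threshold from the dynamics. Call a branch \textit{autonomous} if its own normalized mass density is sharp and follows Born's rule as its own state is varied. For every Hamiltonian and every collapse profile, I prove that a branch meeting these conditions up to an explicit error $\delta$ has degree at least $1-\delta$. The bound is optimal, and it implies that at most one of any set of orthogonal branches is autonomous. For Gaussian collapses I also prove a converse, and show that the degree of a branch equals, up to a small explicit error, the strength with which its pointers respond to what they measure.
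\end{abstract}

\subsubsection*{Keywords}
Collapse Theories. Mass Density GRW. Degree Link. Born's Rule. Structured Tails Problem.

\section{Introduction}

The GRW theory \cite{GRW86} interrupts the Schr\"odinger evolution with random \textit{hits}, each of which multiplies the wave function by a narrow Gaussian. In its mass density version (GRW$_M$), due to Ghirardi, Grassi \& Benatti \cite{GGB95}, the wave function determines a distribution of mass in space. Since a Gaussian is nowhere zero, a measurement leaves a dense pointer in one position (the \textit{centre}) and a very faint pointer in the other (the \textit{tail}). The \textbf{Structured Tails Problem} is that the two seem to differ only by a numerical factor. If the centre makes up a world, then by parity so does the tail, and GRW is a many-worlds theory \cite{Cor99,Wal08,Mau10,McQ15}.

Mariani \cite{Mar22} argues that the faint mass should not be declared unreal. Building on \cite{Lew16} and \cite{CW19}, he interprets it by the following principle.

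\begin{description}
\item \textbf{Degree Link}. In the normalized state $\psi$, the property represented by the projection $Q$ is instantiated to degree $\|Q\psi\|^2$.
\end{description}

\noindent He then reasons that, since experiments have unique and determinate outcomes, there must be a threshold degree above which such outcomes appear. This leaves three things undone. Uniqueness is a premise, although it is what the Structured Tails Problem disputes. The threshold is neither located nor derived from the physics. And the parity between centre and tails remains, as Mariani acknowledges (\cite{Mar22}, \S\S4.2--4.3).

This paper addresses all three. I grant the objector that each branch may be rescaled to unit norm, so that faintness as such counts for nothing. I then ask whether the rescaled branch does what GRW says a world does.

\begin{description}
\item \textbf{Sharpness}. A measurement in the branch ends with a sharp distribution of the branch's own mass.
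\item \textbf{Responsiveness}. That distribution depends on the branch's own initial state as Born's rule prescribes.
\end{description}

\noindent Neither condition mentions the degree of the branch. My main result is that they can nevertheless hold together only if that degree is close to one. The threshold and the uniqueness of outcomes both follow.

In \S2 I make the two conditions precise. In \S3 I review the closest earlier attempts to break the parity. In \S4 I prove the results and answer three objections, and in \S5 I draw the consequences for the ontology of GRW$_M$.

\section{Branches and Their Mass Density}

I first state what I assume about the dynamics (\S2.1). I then define the mass density of a branch (\S2.2) and the notion of autonomy (\S2.3).

\subsection{The Collapse Law}

Over a given period, a \textit{collapse law} consists of a $\sigma$-finite measure space $(\Omega,\mu)$ of histories and a measurable family of linear maps $K_\omega$ such that $\int\|K_\omega\psi\|^2d\mu=\|\psi\|^2$. For a normalized initial state $\psi$, the history has the distribution
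\begin{align}
P_\psi(d\omega)=\|K_\omega\psi\|^2\,\mu(d\omega), \label{law}
\end{align}
and the final state is $K_\omega\psi/\|K_\omega\psi\|$. The maps need only be defined on the finite-dimensional space of initial states under discussion.

In the original GRW theory, $\omega$ lists the times, particle labels and locations of the hits. The times and labels form a Poisson process that is independent of the state. The map $K_\omega$ is the time-ordered product of unitary evolutions and of the operators
\begin{align}
L_i(\mathbf c)=(2\pi\alpha^2)^{-3/4}\exp\left(-\frac{|\hat{\mathbf x}_i-\mathbf c|^2}{4\alpha^2}\right), \label{hit}
\end{align}
where $\alpha$ is of the order of $10^{-5}$cm and $\mu$ is Lebesgue measure in each location $\mathbf c$. The period may end at a fixed time or at a specified hit. GRW with any other collapse profile also has the form (\ref{law}), and so does Continuous Spontaneous Localization (CSL); see \cite{GPR90,GTZ12}. Until \S4.3 the proofs use nothing beyond (\ref{law}).

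\subsection{Accessibility Within a Branch}

Let $Q$ be a projection, representing for example the cat's being alive, with degree $q=\|Q\psi\|^2>0$. Write
\begin{align}
\psi=\sqrt{1-q}\,\phi+\sqrt q\,a, \label{split}
\end{align}
where $a$ and $\phi$ are unit vectors with $Qa=a$ and $Q\phi=0$. (If $q=1$, terms involving $\phi$ are omitted throughout.) I call the second term a \textit{branch}. By linearity, its descendant in the history $\omega$ is proportional to $K_\omega a$.

A \textit{reading} is an operator $M$ with $0\le M\le1$, such as the fraction of a pointer's mass that lies to the right of a mark. I allow $M$ to depend measurably on $\omega$. The value and the variance of the reading \textit{within the branch} are
\begin{align}
\M(\omega,a)=\frac{\langle K_\omega a,MK_\omega a\rangle}{\|K_\omega a\|^2},\qquad
\V(\omega,a)=\frac{\|MK_\omega a\|^2}{\|K_\omega a\|^2}-\M(\omega,a)^2. \label{MV}
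\end{align}
If $K_\omega a=0$, the branch has been erased and I set both to zero. Neither quantity changes when the branch is multiplied by a nonzero number.

The \textbf{Criterion of Accessibility} of \cite{GGB95} requires $\V/\M^2\ll1$. I ask only that $\V$ be small on average. This is weaker, because $\M\le1$. It also lets a nearly empty region count as sharp, as Pearle \cite{Pea06} has urged that it should.

\subsection{Autonomy}

To see what a branch responds to, we vary it and leave the rest of the wave function alone. A \textit{test} of the branch consists of a period, a reading, and a finite-dimensional subspace $S$ of the range of $Q$ that contains the branch. The unit vectors $a\in S$ are the \textit{inputs}, and $q$ and $\phi$ are held fixed. Typically the inputs differ only in the state of one spin that is about to be measured. The symbols $\E$, $\Var$, $\Cov$ and $\sd$ (standard deviation) refer to the uniform distribution on inputs.

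The overall phase of $a$ makes no difference to (\ref{MV}), so I average over it. This removes the cross term in $\|K_\omega\psi\|^2$, and the distribution of histories given the input becomes
\begin{align}
P^{a}=q\,P_a+(1-q)\,P_\phi. \label{mix}
\end{align}
No decoherence has been assumed.\footnote{If $K_\omega\phi$ and $K_\omega a$ remain orthogonal, (\ref{mix}) holds without averaging. Such mixtures are familiar from repeated non-demolition measurements \cite{BB11}. In general, the Cauchy--Schwarz inequality shows that fixing the phase changes no probability by more than $\sqrt{q(1-q)}$, which is negligible both for the centre and for a tail.} Now define
\begin{align}
F(a)=\int\M\,dP^a,\qquad B(a)=\int\M\,dP_a,\qquad v=\E\int\V\,dP^a.
\end{align}
Thus $F$ is the expected reading within the branch, and $v$ measures the failure of \textbf{Sharpness}. The function $B$ is the \textit{Born response}, the expected reading that the theory would predict if the branch were the whole wave function. The failure of \textbf{Responsiveness} is measured by
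\begin{align}
\eta=\sqrt{\E(F-B)^2}.
\end{align}

Both failures should be compared with the size of the signal, $\sigma=\sd(B)$, which I require to be positive. For an ideal spin measurement, $B(a)$ is the squared amplitude of spin up. This is uniformly distributed on $[0,1]$, so $\sigma=1/\sqrt{12}\approx0.29$. The \textit{defect} of the test is
\begin{align}
\delta=\frac{2\eta}{\sigma}+\frac{v}{2\sigma^2}. \label{defect}
\end{align}

\begin{description}
\item \textbf{Autonomy}. A branch is autonomous \textit{iff} some test of it has $\delta<1/2$.
\end{description}

\noindent This is a lenient standard. One test is enough, each branch may use a different one, and only the mean reading is compared with Born's rule. The reason for the number $1/2$ will appear in \S4.2.

\section{Three Attempts to Break the Parity}

Earlier replies to the problem appeal to accessibility (\S3.1), to collisions (\S3.2), and to the disturbance caused by hits (\S3.3). The last is the closest to mine.

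\subsection{Attempt 1: Accessibility}

Ghirardi \textit{et al} \cite{GGB95} set the tails aside because their mass fails the Criterion of Accessibility. Cowan \& Tumulka \cite{CT16} confirm that mass satisfying the criterion can be reliably measured. But the criterion is evaluated on the total state. Rescale a tail and its pointer may satisfy the criterion too. This is why McQueen \cite{McQ15} can reply that the matter in a tail is accessible to the tail's own inhabitants (see also \cite{Tum11}). Theorem 2 will confirm that sharpness alone does not separate centre from tail.

\subsection{Attempt 2: Collisions}

Albert \cite{Alb15} observes that faint billiard balls pass through each other where dense ones rebound. McQueen answers that this lumps different tails together, and that ordinary collisions reappear once they are separated. A successful argument must therefore work for each branch, however finely the objector divides the wave function. This is why I allow any projection $Q$.

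\subsection{Attempt 3: Kicks}

Wallace \cite{Wal14} shows that a hit located in the centre pulls the corresponding particle in a tail towards it. He estimates that tail matter displaced by about a metre becomes dangerously radioactive. Vaidman \cite{Vai14} makes a related observation, and Egg \& Esfeld \cite{EE15} use such distortions in defence of GRW$_M$.

I take from this work the idea that a tail undergoes hits whose locations it does not control. The kicks, however, come from the slope of the collapse profile, and they vanish if the profile is flat far from its peak. Their importance also depends on distances and on nuclear physics, and they yield no threshold degree. I will show that there is an asymmetry which no choice of profile or Hamiltonian removes.

\section{The Dynamical Approach to the Threshold}

Suppose a pointer in some branch is superposed between the positions $0$ and $\ell\gg\alpha$. By (\ref{hit}), a hit with coordinate $s$ multiplies the relative weight of the second position by $\exp[\ell(2s-\ell)/2\alpha^2]$. The pointer therefore goes almost entirely to the position nearer the hit. In the centre, the hit's location is governed by the pointer's own amplitudes, and Born's rule results. In a tail, it is governed by the amplitudes of another branch.

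One might hope that a cleverer apparatus could compensate for this. In \S4.1 I prove an inequality which excludes that. I derive the threshold in \S4.2, treat Gaussian hits in \S4.3, and consider objections in \S4.4.

\subsection{A Variance Inequality}

The following lemma says that a fixed linear map cannot make a reading both sharp and sensitive to the input.\footnote{The closest result I know is due to Mertens \textit{et al} \cite{Mer21}, who argue from two-state systems that linear evolution with state-independent noise cannot produce stable collapse with Born statistics. They do not apply this to tails. The Lemma gives an optimal quantitative obstruction for all maps, observables and dimensions. Phase averages like those in Step 1 are standard in the study of random wave functions, e.g.\ \cite{Rei08}.}

\begin{lemma}
Let $K$ be a linear map from a finite-dimensional complex Hilbert space $S$ into a Hilbert space $\mathcal H$, and let $M$ be bounded and self-adjoint on $\mathcal H$. Let $a$ be uniform on the unit sphere of $S$, and define $\M$ and $\V$ by (\ref{MV}). Then
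\begin{align}
\Var(\M)\le\tfrac12\,\E\V. \label{key}
\end{align}
\end{lemma}

\begin{proof}
\textit{Step 1: reduction to two moment inequalities.} If $K$ has rank at most one, $\M$ is almost surely constant and there is nothing to prove. So let $K$ have rank $n\ge2$, and let $\Pi$ project onto its range. Replacing $M$ by $\Pi M\Pi$ preserves $\M$ and does not increase $\V$. We may therefore take $M$ to be an $n\times n$ matrix.

Represent $a$ as a normalized standard complex Gaussian vector. By the singular value decomposition, the range of $K$ has an orthonormal basis $e_1,\dots,e_n$ in which
\[
\frac{Ka}{\|Ka\|}=\sum_j\sqrt{w_j}\,e^{i\theta_j}e_j,\qquad
w_j=\frac{\lambda_jT_j}{\sum_l\lambda_lT_l}.
\]
Here the $\lambda_j>0$ are the squared singular values, the $T_j$ are exponential with mean one, the $\theta_j$ are uniform phases, and all the $T_j$ and $\theta_j$ are independent.

Put $m_j=M_{jj}$. Averaged over the phases, $\M$, $\M^2$ and $\V+\M^2$ become respectively
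\begin{gather*}
\sum_jm_jw_j,\qquad
\Big(\sum_jm_jw_j\Big)^2+2\sum_{j<k}|M_{jk}|^2w_jw_k,\\
\sum_jm_j^2w_j+\sum_{j<k}|M_{jk}|^2(w_j+w_k).
\end{gather*}
Every probability vector $r$ satisfies
\[
\sum_jm_j^2r_j-\Big(\sum_jm_jr_j\Big)^2=\sum_{j<k}(m_j-m_k)^2r_jr_k.
\]
Write $p_j=\E w_j$ and $p_{jk}=\E(w_jw_k)$. Using this identity for $r=w$ and for $r=p$ gives
\begin{align*}
\Var(\M)&=\sum_{j<k}\left[(m_j-m_k)^2(p_jp_k-p_{jk})+2|M_{jk}|^2p_{jk}\right],\\
\E\V&=\sum_{j<k}\left[(m_j-m_k)^2p_{jk}+|M_{jk}|^2(p_j+p_k-2p_{jk})\right].
\end{align*}
Comparing term by term, it suffices to prove that for $j\ne k$
\begin{align}
2p_jp_k\le3p_{jk},\qquad 6p_{jk}\le p_j+p_k. \label{moments}
\end{align}

\textit{Step 2: two components.} Let $b$ be uniform on $[0,1]$. For real $u$ put
\[
y=\frac{e^ub}{e^ub+1-b},\qquad h(u)=\int_0^1y\,db.
\]
Since $\partial y/\partial u=y(1-y)$, the mean of $y(1-y)$ is $h'(u)$. For $u\ne0$, write $D=\cosh u-1$. Integration gives
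\[
h=\frac12+\frac{\sinh u-u}{2D},\qquad h'=\frac{u\sinh u-2D}{2D^2}.
\]
Using $\sinh^2u=D^2+2D$ and expanding in powers of $u$, we find
\begin{align*}
2D^2\left[3h'-2h(1-h)\right]&=u^2+u\sinh u-4D=\sum_{r\ge3}\frac{2r-4}{(2r)!}\,u^{2r},\\
D^2\left[1-6h'\right]&=D^2-3u\sinh u+6D=\sum_{r\ge3}\frac{2^{2r-1}-6r+4}{(2r)!}\,u^{2r}.
\end{align*}
All these coefficients are positive. Hence, including $u=0$ by continuity,
\begin{align}
2h(1-h)\le3h',\qquad 6h'\le1. \label{two}
\end{align}

\textit{Step 3: any number of components.} Fix $j\ne k$ and set
\[
b=\frac{T_j}{T_j+T_k},\qquad z=\frac{\sum_{l\ne j,k}\lambda_lT_l}{T_j+T_k}.
\]
The variable $b$ is uniform and is independent of $T_j+T_k$ and the remaining $T_l$. It is therefore independent of $z$. Moreover,
\begin{align}
w_j=\frac{\lambda_jb}{\lambda_jb+\lambda_k(1-b)+z},\qquad
w_k=\frac{\lambda_k(1-b)}{\lambda_jb+\lambda_k(1-b)+z}. \label{wz}
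\end{align}
The denominator equals $(\lambda_j+z)b+(\lambda_k+z)(1-b)$. So $w_j=\beta y$ and $w_k=\gamma(1-y)$, with $y$ as in Step 2 and
\[
\beta=\frac{\lambda_j}{\lambda_j+z}\le1,\qquad
\gamma=\frac{\lambda_k}{\lambda_k+z}\le1,\qquad
e^u=\frac{\lambda_j+z}{\lambda_k+z}.
\]
Conditionally on $z$, (\ref{two}) gives
\begin{align*}
6\,\E(w_jw_k\mid z)&=6\beta\gamma h'\le\beta\gamma\le\beta h+\gamma(1-h)=\E(w_j+w_k\mid z),\\
3\,\E(w_jw_k\mid z)&\ge2\beta\gamma h(1-h)=2\,\E(w_j\mid z)\,\E(w_k\mid z).
\end{align*}
Averaging the first line proves the second inequality in (\ref{moments}). By (\ref{wz}), both $\E(w_j\mid z)$ and $\E(w_k\mid z)$ decrease with $z$. Two decreasing functions of one random variable have non-negative covariance, so the mean of their product is at least $p_jp_k$. Averaging the second line therefore proves the first inequality in (\ref{moments}).
\end{proof}

\noindent The constant is optimal. If $K$ is the identity on $\mathbb C^2$ and $M$ is a projection of rank one, then $\Var(\M)=1/12$ and $\E\V=1/6$.

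\subsection{The Threshold Theorem}

\begin{theorem}
For every collapse law, every branch of degree $q$, and every test of that branch,
\begin{align}
\sd(F-qB)\le\sqrt{(1-q)\,v/2} \label{response}
\end{align}
and
\begin{align}
q\ge1-\delta. \label{threshold}
\end{align}
\end{theorem}

\begin{proof}
Both claims are immediate if $q=1$. Otherwise, (\ref{mix}) gives $F-qB=(1-q)G$, where $G(a)=\int\M(\omega,a)\,dP_\phi$. The probability measure $P_\phi$ does not depend on $a$. Apply Jensen's inequality, and then the Lemma for each $\omega$:
\[
\Var(G)\le\int\Var\big(\M(\omega,\cdot)\big)\,dP_\phi
\le\frac12\,\E\int\V\,dP_\phi\le\frac{v}{2(1-q)}.
\]
The last step uses (\ref{mix}) and $\V\ge0$. This proves (\ref{response}).

Next, $(1-q)B=(F-qB)-(F-B)$. The triangle inequality for standard deviations, followed by the inequality of arithmetic and geometric means, gives
\[
(1-q)\sigma\le\sqrt{(1-q)v/2}+\eta\le\frac{(1-q)\sigma}{2}+\frac{v}{4\sigma}+\eta.
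\]
Rearranging, $1-q\le 2\eta/\sigma+v/(2\sigma^2)=\delta$.
\end{proof}

Inequality (\ref{response}) explains why there is a threshold. If the readings in a branch are sharp, their expected value is close to $q$ times the Born response plus a constant. A sharp branch can therefore follow Born's rule only if $q$ is close to one.

\begin{corollary}
Every autonomous branch has degree greater than $1/2$. Among mutually orthogonal branches of a state, at most one is autonomous.
\end{corollary}

\begin{proof}
The first claim follows from (\ref{threshold}). The second holds because the degrees of orthogonal branches sum to at most one.
\end{proof}

These bounds are optimal over the class of collapse laws. Take two branches $j=1,2$ with degrees $q_1+q_2=1$, each with two pointer positions $k=0,1$. Let $\Pi_{jk}$ be the four corresponding projections on $\mathbb C^4$, and let $Q_j=\Pi_{j0}+\Pi_{j1}$. For small $\varepsilon>0$, take four histories, with counting measure and
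\[
K_{jk}=\sqrt{1-2\varepsilon}\;\Pi_{jk}+\sqrt\varepsilon\,(1-Q_j).
\]
Then $\sum K_{jk}^*K_{jk}=1$. Each history is a hit whose profile is flat on the other branch.

Test branch $j$ with $S$ equal to the range of $Q_j$ and $M=\Pi_{j1}$, and write $p=\|\Pi_{j1}a\|^2$. In the history $(j,k)$ we have $\M=k$ and $\V=0$ for almost every input. In the other two histories we have $\M=p$ and $\V=p(1-p)$. It follows that
\[
B=p,\qquad G=(1-2\varepsilon)p+\varepsilon,\qquad
v=\frac{2\varepsilon q_j+(1-2\varepsilon)(1-q_j)}{6}.
\]
As $\varepsilon\to0$, both sides of (\ref{response}) tend to $(1-q_j)/\sqrt{12}$, while $\eta\to0$ and $\delta\to1-q_j$. So equality is approached in Theorem 1 at every degree. If $q_1=q_2=1/2$, both defects tend to $1/2$. Uniqueness would therefore fail if the tolerance in \textbf{Autonomy} were any larger.

This example also shows that the theorem does not rest on kicks. A hit on one branch leaves the shape of the other exactly as it was.

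\subsection{The Case of Gaussian Hits}

Theorem 1 says that a tail must violate \textbf{Sharpness} or \textbf{Responsiveness}. For the original GRW theory we can say which, and we can show that the centre satisfies both.

Suppose the two positions of a pointer lie on opposite sides of the slab $0<x<\ell$. Let $f(x)$ be $0$ for $x\le0$, $x/\ell$ within the slab, and $1$ for $x\ge\ell$. Choose a time by which the pointer should have moved. A \textit{pointer test} ends just after the first subsequent hit on a particle of the pointer. If that particle is $i$, the reading is $M=f(\hat x_i)$. On states in which the pointer is intact and outside the slab, this is the fraction of its mass on the right. I do not assume that it stays intact. Put
\[
\kappa=\frac{\alpha}{\sqrt{2\pi}\,\ell}.
\]
For $\alpha=10^{-5}$cm and $\ell=1$cm, $\kappa<4\times10^{-6}$.

Finally, define the \textit{gain} of a test as $g=\Cov(F,B)/\sigma^2$. This is the slope of the best linear fit of the actual response to the Born response. An instrument that follows Born's rule has gain $1$, and one that ignores its input has gain $0$.

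\begin{theorem}
In GRW with the hits (\ref{hit}) and any Hamiltonian, the reading just described satisfies
\begin{align}
\int\V(\omega,a)\,dP_\chi\le\kappa \label{sharp}
\end{align}
for all unit vectors $a$ and $\chi$. Consequently, every pointer test with $\sigma\ge1/4$ satisfies
\begin{align}
|g-q|\le\sqrt{8\kappa},\qquad 1-q\le\delta\le8(1-q)+8\kappa. \label{gain}
\end{align}
\end{theorem}

\begin{proof}
Condition on the whole history except the $x$-coordinate $s$ of the last hit. The Gaussian (\ref{hit}) factorizes over the three axes, so $K_\omega=\sqrt{N(\hat x_i-s)}\,J$. Here $N$ is the centred normal density of variance $\alpha^2$, and $J$ is injective and independent of $s$. Under $P_\chi$, the conditional density of $s$ is
\begin{align}
\frac{\langle J\chi,N(\hat x_i-s)J\chi\rangle}{\|J\chi\|^2}\le\frac1{\sqrt{2\pi}\,\alpha}. \label{density}
\end{align}

Let $\nu$ be the distribution of $\hat x_i$ in the state $Ja/\|Ja\|$. After the hit, its distribution within the branch is the probability measure $\nu_s(dx)\propto N(x-s)\,\nu(dx)$. Thus $\M(s)$ and $\V(s)$ are the mean and variance of $f$ under $\nu_s$. Since $N$ and $N'$ are bounded, we may differentiate under the integral:
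\begin{align*}
\M'(s)&=\frac1{2\alpha^2}\iint\big(f(x)-f(x')\big)(x-x')\,\nu_s(dx)\,\nu_s(dx')\\
&\ge\frac{\ell}{2\alpha^2}\iint\big(f(x)-f(x')\big)^2\,\nu_s(dx)\,\nu_s(dx')=\frac{\ell}{\alpha^2}\,\V(s).
\end{align*}
The inequality holds because $f$ is non-decreasing with Lipschitz constant $1/\ell$. Since $0\le\M\le1$, it follows that $\int\V(s)\,ds\le\alpha^2/\ell$. Together with (\ref{density}), this bounds the conditional expectation of $\V$ by $\kappa$. Averaging over the rest of the history proves (\ref{sharp}).

By (\ref{mix}) and (\ref{sharp}), $v\le\kappa$. The Cauchy--Schwarz inequality and (\ref{response}) then give
\[
|g-q|=\frac{|\Cov(F-qB,B)|}{\sigma^2}\le\frac{\sqrt{\kappa/2}}{\sigma}\le\sqrt{8\kappa}.
\]
Also $F-B=(1-q)(G-B)$, where $G$ and $B$ take values in $[0,1]$, so $\eta\le1-q$. Substituting in (\ref{defect}) gives the upper bound on $\delta$. The lower bound is (\ref{threshold}).
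\end{proof}

With the values above, the gain is within $0.006$ of the degree. The readings in a tail are sharp, but they are almost uncorrelated with what is being measured there.

It remains to recover outcomes. Run a measurement from any state, and stop it as in a pointer test. Let $q_-$, $q_0$ and $q_+$ be the final degrees of $x_i\le0$, $0<x_i<\ell$ and $x_i\ge\ell$. Let $\bar q_0$ be the expected value of $q_0$, which is negligible for a working apparatus.

\begin{corollary}
With chance at least $1-40(\kappa+\bar q_0)$, one of the two outcome branches has degree at least $0.95$. If $\kappa<1/80$ and that branch admits a pointer test with the same $\ell$ and $\sigma\ge1/4$, then it is autonomous, and no branch orthogonal to it is.
\end{corollary}

\begin{proof}
The variance of $f(\hat x_i)$ in the final state is at least $q_+q_-$. Apply (\ref{sharp}) with both $a$ and $\chi$ equal to the initial state. The expected value of $q_+q_-$ is then at most $\kappa$.

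Let $q_{\max}$ and $q_{\min}$ be the larger and smaller of $q_\pm$. We have
\[
q_{\min}=q_{\min}(q_{\max}+q_{\min}+q_0)\le2q_+q_-+q_0,
\]
and so $1-q_{\max}=q_{\min}+q_0\le2(q_+q_-+q_0)$. Markov's inequality gives the first claim. If $q\ge0.95$, then (\ref{gain}) gives $\delta\le0.4+8\kappa<1/2$. Corollary 1 excludes the other branches.
\end{proof}

\noindent That one outcome acquires a high degree is the familiar amplification mechanism of GRW. What is added here is that this outcome, and no rival to it, goes on to behave as the theory says a world behaves.

\subsection{Replies to Three Objections}

\subsubsection{The Argument Is Circular}

One might suspect that observers, or a preference for high amplitude, have been built into the definitions. But a test consists of a subspace, a period and an operator, and nobody needs to look at its result. The defect depends only on how the \textit{normalized} branch evolves. Amplitude enters through (\ref{law}), the dynamical postulate that the objector accepts in order to raise the problem.

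Nor is autonomy just another name for high degree. Without collapses there is only one history, so $\M=F=B$ and the Lemma gives $\delta\ge1$. In that theory even a branch of degree one fails every test.

\subsubsection{Tails Can Contain Born Statistics}

Suppose a distant laboratory is in the same state in the centre and in a tail. Its results will be the same in both, and so the tail will contain records that agree with Born's rule.

This is consistent with the theorems, because in such a case the input varies in both branches at once. Varying them separately shows which one controls the result. This is a physically ordinary operation: we can rotate the spin with a magnet that is switched on only if the cat is alive. By Theorem 2, the readings in the live-cat branch follow the rotation if that branch is the centre, and almost entirely fail to follow it if it is a tail. Such dependence of outputs on inputs is part of a system's functional structure. So the claim that density makes no difference to functional structure \cite{Mau10,McQ15} is false in GRW.

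\subsubsection{A World Need Not Be Autonomous}

Someone may hold that a cat-shaped pattern is a cat even if it belongs to a branch that fails every test. My results do not refute this. They do not remove the tails, and they allow a tail to function correctly on special inputs or in classical respects. That a world must be autonomous is a philosophical premise.

The Structured Tails Problem, however, was an argument from parity. It claimed that the collapse theorist has no structural ground for treating centre and tails differently. Autonomy is such a ground, and it is not contrived for the purpose. Producing sharp outcomes in accordance with Born's rule is the task for which collapse was introduced.

\section{The Threshold in the Current Debate on GRW}

The first consequence concerns Mariani's argument, whose direction can now be reversed. He infers a threshold from the uniqueness of outcomes. Theorem 1 derives a threshold from the dynamics, and Corollary 1 derives uniqueness from it, with outcomes understood as autonomous branches. No hypothesis about perception is needed, and all the mass remains real.

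The threshold is also located. No branch of degree $1/2$ or less is autonomous under any collapse law. In the original GRW theory, every branch of degree $0.95$ or more that contains a suitable instrument is autonomous. One may prefer a stricter tolerance than $1/2$, but (\ref{gain}) then fixes the corresponding distance from degree one to within a factor of eight, apart from the small term $8\kappa$. The cut-off in Albert \& Loewer's \textit{fuzzy link} \cite{AL96} is thereby tied to a physical quantity, the accuracy with which a branch behaves as a world.

The second consequence concerns the \textbf{Degree Link}. It is natural to ask what difference having a property to degree $q$ makes now, and why the degree should be the squared amplitude rather than some other increasing function of it. Theorem 2 answers both questions. The degree of a branch is, within $\sqrt{8\kappa}$, the gain of the instruments in it. This does not decide whether degrees should be understood as ontic indeterminacy, as Mariani holds, or as features of a wholly determinate ontology, as Glick \cite{Gli17} would have it. It gives them a physical role that both readings must accommodate.

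\section*{Conclusions}

I have defined the autonomy of a branch in terms of its own normalized mass density (\S2). For every collapse law, including GRW with any profile and CSL, a branch with defect $\delta$ has degree at least $1-\delta$. The bound is optimal, and at most one of any set of orthogonal branches is autonomous (\S4.2). For the original Gaussian theory, degree and gain agree up to an explicit error, and a measurement yields exactly one autonomous outcome with high probability (\S4.3). A realist about non-accessible mass can therefore derive the threshold, and can point to a structural difference between the centre and the tails.

\end{document}
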